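\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Hi}{{\cal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}

\begin{document}

\title{Tightness of voter model interfaces\\ in arbitrary environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

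\begin{abstract}\noindent
Start a one-dimensional voter model with zeroes on a left half-line and ones
elsewhere. For translation invariant rates with a finite second moment, the
width of the region where the types mix is known to be tight. We prove that
when the range is bounded, translation invariance can be dropped altogether.
For every choice of uniformly elliptic, site-dependent infection rates, with
or without swapping, the width has a polynomial tail, uniformly in time and in
the rates. No stationarity, reversibility or diffusive behavior is assumed. In
a stationary random environment, the interface therefore obeys the annealed
limit laws of the associated random walk. Tightness can fail if the rates
depend on time, or if they have exponential tails instead of bounded range.
\end{abstract}

\section{Introduction and main results}

We study the swapping voter model $X=(X_t)_{t\geq0}$ on $\{0,1\}^\Z$ with
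site-dependent rates. Its formal generator is
\be
GF(x):=\sum_{ij}q(i,j)\{F(x^{i\leftarrow j})-F(x)\}
+\sum_{i<j}p(i,j)\{F(x^{i\leftrightarrow j})-F(x)\}.
\ee
Here $x^{i\leftarrow j}$ arises from $x$ by giving site $i$ the type of site
$j$, and $x^{i\leftrightarrow j}$ by exchanging the types of these sites. The
{\em infection rates} $q(i,j)\geq0$ and {\em swapping rates}
$p(i,j)=p(j,i)\geq0$ form the {\em environment}. The case $p=0$ is the
ordinary voter model. Our only assumption is that for some integer $R\geq1$
and some $\eps>0$,
\be\label{A}
q(i,j)+p(i,j)\leq1_{\{0<|i-j|\leq R\}}\quad\mbox{and}\quad
q(i,i\pm1)\geq\eps\qquad(i,j\in\Z).
\ee
This includes nearest-neighbor models on strips $\Z\times\{1,\ldots,m\}$ with
infection rates in $[\eps,1]$, as one sees by numbering the columns
alternately upwards and downwards.

Write $H_k(i):=1_{\{i\geq k\}}$ and let $\Hi:=\{H_k:k\in\Z\}$ be the set of
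Heaviside states. A process started in $\Hi$ stays in the set of
configurations that differ from $H_0$ at finitely many sites. For such $x$,
the {\em width} and the {\em number of boundaries} are
\[
W(x):=\max\{i:x(i)=0\}-\min\{i:x(i)=1\}+1,\qquad
I(x):=|\{i:x(i)\neq x(i+1)\}|.
\]
Thus $I\leq W+1$, and $W(x)=0$ if and only if $x\in\Hi$.

Cox and Durrett \cite{CD95} proved that $W(X_t)$ is tight for irreducible,
translation invariant voter models with a finite third moment. Belhaouari,
Mountford and Valle \cite{BMV07} lowered this to a second moment. Sturm and
Swart \cite{SS08} found a short generator proof, which also allows swapping.
Interface tightness has since been proved for biased voter models
\cite{SSY19} and for multitype contact processes (see \cite{Val10} and the
overview in \cite{AV26}). It is closely tied to convergence to the Brownian
web \cite{BMSV06}.

These results suggest that tight interfaces are a general feature of
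dimension one. Their proofs, however, depend on translation invariance. In
\cite{CD95,BMV07} it makes the distance between two ancestral lines a random
walk. In \cite{SS08} it makes the drift of the number of inversions telescope.
We know of no earlier result for general inhomogeneous rates, or even for
i.i.d.\ random rates, apart from the nearest-neighbor voter model on $\Z$,
which never leaves $\Hi$. Under (\ref{A}), ancestral lines may be ballistic in
one region, diffusive in another, and trapped for exponentially long times in
a third. Our main result says that none of this matters.

\begin{theorem}{\bf(Interface tightness in every environment)}\label{T:main}
There is a universal constant $\kappa>0$, and there are constants
$0<c,C<\infty$ depending only on $R$ and $\eps$, such that the following
holds. If the rates satisfy (\ref{A}) and $X_0\in\Hi$, then for all $t\geq0$
and $n,T\geq1$,
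\begin{gather}
\P[W(X_t)>n]\leq Cn^{-\kappa},\qquad\P[X_t\in\Hi]\geq c,\label{main1}\\
\P\big[X_s\notin\Hi\mbox{ for all }s\in[t,t+n]\big]\leq Cn^{-\kappa},
\label{main2}\\
\frac1T\int_0^T\E[I(X_s)]\di s\leq C.\label{main3}
\end{gather}
\end{theorem}

For translation invariant rates, the second bound in (\ref{main1}) gives
positive recurrence modulo translations, which is the definition of interface
tightness in \cite{CD95,SS08}. Our proof gives a very small $\kappa$, and we
do not know the optimal value.

Let $Y$ be the random walk, started at $0$, with generator
\be\label{Q}
Q\phi(i):=\sum_j\big(q(i,j)+p(i,j)\big)\{\phi(j)-\phi(i)\},
\ee
and let $l_t:=\min\{i:X_t(i)=1\}$.

\begin{corollary}{\bf(Position of the interface)}\label{C:pos}
Let the environment be random, with a translation invariant law, and assume
(\ref{A}) a.s. Let $X_0=H_0$. Then under the annealed law
\[
\P[-Y_t\leq y]\leq\P[l_t\leq y]\leq\P[-Y_t\leq y+n]+Cn^{-\kappa}
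\qquad(t\geq0,\ y\in\Z,\ n=1,2,\ldots).
\]
Hence, if $b_t\to\infty$ and $(-Y_t-a_t)/b_t$ converges in law, then
$(l_t-a_t)/b_t$ has the same limit.
\end{corollary}

Walks with bounded jumps in i.i.d.\ environments have been studied in detail,
mostly in discrete time. See \cite{BG08} for Sinai's $(\log t)^2$ behavior in
the recurrent case and \cite{Roi08,DG13} for the transient case.

In the translation invariant case, bounded range can be relaxed to a second
moment. In general, no moment condition suffices. Nor can the environment be
allowed to depend on time.

\begin{proposition}{\bf(Counterexamples)}\label{P:ex}
Let $p=0$ and $X_0=H_0$.

{\rm(a)} For each $b>0$ there are $\eps>0$ and rates with
$\eps\leq q(i,i\pm1)\leq1$ and $q(i,j)\leq e^{-b|i-j|}$ for $|i-j|\geq2$, such
that $W(X_t)\to\infty$ in probability along a sequence of times.

{\rm(b)} There are $\eps>0$ and time-dependent rates, satisfying (\ref{A})
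with $R=2$ at all times, such that
$\liminf_{t\to\infty}\P[W(X_t)\geq\eps t]>0$.
\end{proposition}

\section{Proof of Theorem~\ref{T:main}}

Throughout, $c$ and $C$ denote positive constants that depend only on $R$ and
$\eps$ and may change from line to line. `Large' means larger than such a
constant. The class of environments (\ref{A}) is closed under translations and
reflections, so we may move the origin or mirror an argument.

We use the graphical representation, with independent Poisson processes of
infections and swaps \cite{Lig85}. Reading it backwards gives the {\em
ancestral lines} $(\xi^y_s)_{s\geq0}$, $y\in\Z$. Here $\xi^y_0=y$, all lines at
$i$ jump to $j$ at rate $q(i,j)$, and the lines at $i$ and $j$ trade places at
rate $p(i,j)$. Each line is a $Q$-walk, and two lines move independently while
their distance exceeds $R$. For fixed $s$, the configuration $X_s$ has the law
of $(X_0(\xi^y_s))_{y\in\Z}$. We put $\Xi_s:=\{\xi^y_s:y\in\Z\}$. This set is
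stochastically decreasing in $s$.

An ancestral line moves at a bounded rate and by at most $R$ at a time. The
same is true for the outward moves of the leftmost one and the rightmost zero
of $X$. So there is a constant $C_0$ such that each of them covers distance
$n/2$ within time $n/C_0$ with probability at most $Ce^{-cn}$. We call this
the {\em speed bound}. Also, by prescribing finitely many nearest-neighbor
infections, we find $c_n>0$, depending only on $n,R,\eps$, with
\be\label{local}
\P^x[X_1\in\Hi]\geq c_n\qquad\mbox{if }W(x)\leq n.
\ee

As in \cite{CD95,SS08}, an {\em inversion} of $x$ is a pair of sites $i<j$
with $x(i)>x(j)$. We only count inversions whose sites still have descendants
a time $s$ later. Define
\begin{align*}
J_s(x)&:=\sum_y\P\big[\{\xi^y_s,\xi^{y+1}_s\}\mbox{ is an inversion of }x\big],\\
m_s(x)&:=\P\big[\Xi_s\mbox{ contains an inversion of }x\big].
\end{align*}
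For a process started in $\Hi$, write
$\av{F}_T:=T^{-1}\int_0^T\E[F(X_t)]\di t$. Set $\beta:=1/3200$ and
$\kappa:=\beta^2/2$. Most of our work goes into the following estimate.

\begin{proposition}{\bf(Inversions are short-lived)}\label{P:inv}
For $1\leq s\leq T$,
\[
\av{I}_T\leq C,\qquad\av{J_s}_T\leq Cs^{-\beta},\qquad
\av{m_s}_T\leq Cs^{-\beta}.
\]
\end{proposition}

To pass from time averages to fixed times, we need slightly more than a first
moment for $I$.

\begin{lemma}{\bf(Averaged tails)}\label{L:tail}
For $n,T\geq1$, one has $\av{1_{\{W>n\}}}_T\leq Cn^{-\beta}$ and
$\av{1_{\{I>n\}}}_T\leq Cn^{-1-\kappa}$.
\end{lemma}

We now deduce Theorem~\ref{T:main}. Formula (\ref{main3}) is contained in
Proposition~\ref{P:inv}. Let $N(a,b)$ be the event that $X$ avoids $\Hi$
during $[a,b]$, and put
\[
\varphi(\tau):=\sup_{k\in\Z}\ \sup_{T\geq\tau}\ \frac1T\int_0^T
\P^{H_k}[N(t,t+\tau)]\di t\qquad(\tau\geq1).
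\]
We first show that $\varphi(\tau)\to0$, uniformly in the environment. Fix
$k,T$ and let $\pi_j:=T^{-1}\int_0^T\P^{H_k}[N(t,t+j)]\di t$. By
(\ref{local}), applied at time $t+j$, and Lemma~\ref{L:tail},
\[
\pi_{j+1}\leq\pi_j-c_n(\pi_j-Cn^{-\beta})\qquad(0\leq j\leq T).
\]
Hence $\varphi(\tau)\leq Cn^{-\beta}+(1-c_n)^{\lfloor\tau\rfloor}$ for every
$n$, as required.

Next we obtain a rate. If $\Xi_\tau$ contains no inversion of $x$, then $x$
agrees on $\Xi_\tau$ with $H_k$, for one of the $I(x)$ values of $k$ with
$x(k-1)\neq x(k)$. So, in the graphical representation,
\be\label{agree}
\begin{array}{c}
\mbox{with probability at least $1-m_\tau(x)$, the process started in $x$ agrees}\\
\mbox{from time $\tau$ on with the process started in one of these $I(x)$ states $H_k$.}
\end{array}
\ee
Since $N(\tau,3\tau)\subset N(t,t+\tau)$ for $t\in[\tau,2\tau]$, we have
$\P^{H_k}[N(\tau,3\tau)]\leq2\varphi(\tau)$. Therefore
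\[
\P^x[N(0,3\tau)]\leq m_\tau(x)+2I(x)\varphi(\tau).
\]
This is at most $1/4$ unless $m_\tau(x)>1/8$ or $I(x)\varphi(\tau)>1/16$. We
apply the Markov property at time $t+\tau$, and bound the frequency of these
two exceptions by Proposition~\ref{P:inv} and Lemma~\ref{L:tail}. This gives
\[
\varphi(4\tau)\leq\tfrac14\varphi(\tau)+C\tau^{-\beta}
+C\varphi(\tau)^{1+\kappa}.
\]
For large $\tau$ the last term is at most $\varphi(\tau)/4$. Since
$4^{-\beta}>1/2$ and $\varphi$ is nonincreasing, iteration yields
$\varphi(\tau)\leq C\tau^{-\beta}$.

To prove (\ref{main2}), let $n\geq2$ and $t':=t+n$. On $N(t,t')$, the last
exit from $\Hi$ before $t'$ lies in $(t'-2s,t'-s]$ for some
$s\in\{n,2n,4n,\ldots\}$. For given $s$, apply the strong Markov property at
the first visit to $\Hi$ after time $(t'-2s)\vee0$. The probability of this
case is then at most
\[
\sup_k\sup_{v\in[s,2s]}\P^{H_k}[N(v-s,v)]
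\leq\sup_k\frac2s\int_0^{2s}\P^{H_k}[N(u,u+s/2)]\di u\leq4\varphi(s/2).
\]
Summing over $s$ proves (\ref{main2}).

By (\ref{main2}), $X$ visits $\Hi$ during $[(t-n/C_0)\vee0,t]$ except with
probability $Cn^{-\kappa}$. The speed bound, applied at the first such visit,
gives the first part of (\ref{main1}). The second part follows from the first
and (\ref{local}) if $t\geq1$. For $t<1$ it holds because $X$ leaves $\Hi$ at
a bounded rate.\qed

\section{Proof of Proposition~\ref{P:inv}}

We may assume that $X_0=H_0$. Then two sites disagree at time $t$ when their
ancestral lines end on opposite sides of $-1/2$, in which case we say that the
lines {\em straddle}. We will construct a function $f$ such that $f(y')-f(y)$
controls the fraction of time that the lines from $y<y'$ straddle before they
come close to each other. These bounds telescope. Each close encounter adds an
error of the size of the local slope $g$ of $f$. The difficulty is that $g$
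can vary exponentially fast. We must show that encounters rarely happen where
$g$ is large.

We often use the following Harnack inequality, which is immediate from
(\ref{A}). If $v\geq0$ on $[i-R,i+R]$ and $b\geq0$, then
\be\label{harn}
Qv(i)\leq v(i)+b\quad\mbox{implies}\quad v(i\pm1)\leq C(v(i)+b).
\ee

\begin{lemma}{\bf(Subharmonic functions)}\label{L:sub}
Let $\phi:\Z\to[0,\infty)$ tend to zero at $-\infty$. Put
$M(k):=\max_{i\leq k}\phi(i)$ and $\de(k):=M(k+3R)-M(k)$.

{\rm(a)} If $Q\phi\geq0$ on $(-\infty,k+2R]$, then
$|\phi(i)-M(k)|\leq C\de(k)$ for $|i-k|\leq2R$.

{\rm(b)} There is a $K_0$, depending only on $R$ and $\eps$, with the
following property. If $\phi>0$ and $\la\phi/2\leq Q\phi\leq\la\phi$ on $\Z$
for some $\la\in(0,1]$, then $\phi(y)<\phi(y')$ whenever $y'-y\geq K_0$.
\end{lemma}

\pf{Proof} (a) The largest maximizer $i_k$ of $\phi$ on $(-\infty,k]$ lies in
$(k-R,k]$, since otherwise $Q\phi(i_k)<0$. The function $v:=M(k+3R)-\phi$ is
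nonnegative up to $k+3R$, satisfies $Qv\leq0$ up to $k+2R$, and has
$v(i_k)=\de(k)$. Now apply (\ref{harn}) repeatedly.

(b) We have $\la M(k)\leq2Q\phi(i_k)\leq C\de(k)$. In particular $\de(k)>0$.
Fix $k$ and let $\mu:=\inf_{i\geq k}\phi(i)\leq M(k)$. We claim that
\be\label{mu}
M(i)-\mu\leq C\big(\phi(i)-\mu+\de(k)\big)\qquad(i\geq k).
\ee
For $i\leq k+2R$ this follows from (a). For larger $i$, note that
$v:=\phi-\mu$ is nonnegative on $[k,\infty)$ and that
$Qv\leq\la v+\la\mu\leq v+C\de(k)$. So (\ref{harn}) bounds the values of $v$
on $(i-R,i]$, where $M(i)$ is attained. This proves (\ref{mu}).

Taking the infimum over $i$ in (\ref{mu}) gives $M(k)-\mu\leq C\de(k)$.
Inserting this back into (\ref{mu}), we get, with $c\leq1$,
\[
\phi(i)\geq M(k)+c\big(M(i)-M(k)\big)-C\de(k)\qquad(i\geq k).
\]
So for $y\leq k\leq y'$,
\[
\phi(y')-\phi(y)\geq c\big(M(y')-M(y)\big)-C\de(k).
\]
If $y'-y\geq3Rn$, then some such $k$ has $0<\de(k)\leq(M(y')-M(y))/n$. It
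remains to take $n$ large.\qed

From now on $T\geq1$, $\la:=1/T$, $K:=K_0+R$ and $L:=K+R$. Constants do not
depend on $T$.

\begin{lemma}{\bf(Test function)}\label{L:f}
There is an $f:\Z\to(0,\infty)$ such that $g(y):=f(y+K)-f(y)$ is positive and
\begin{gather}
Qf=\la(f-H_0),\qquad f\geq2H_0,\qquad f(0)\leq C,\qquad f(y\pm1)\leq Cf(y),
\label{f1}\\
g(y\pm1)+|f(y\pm1)-f(y)|+\la f(y)\leq Cg(y),\qquad
\sum_{i\leq y}g(i)\leq Cf(y),\label{f2}\\
g(y)+g(y')\leq C\big(f(y')-f(y)\big)\qquad\mbox{if }y'-y\geq K.\label{f3}
\end{gather}
\end{lemma}

\pf{Proof} Let $\tau_n$ be the time at which a $Q$-walk enters $[n,\infty)$,
and let $h_n(y):=\E^y[e^{-\la\tau_n}]/\E^0[e^{-\la\tau_n}]$. Then
$Qh_n=\la h_n$ on $(-\infty,n)$. By (\ref{harn}), a subsequence converges to
some $h>0$ with $Qh=\la h$ and $h(0)=1$. For $y<0$ we have
$h(y)\leq C\E^y[e^{-\la\tau_0}]$, so $h$ tends to zero at $-\infty$. By
Lemma~\ref{L:sub}(b) and (\ref{harn}), $h\geq c$ on $[0,\infty)$. Hence
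\[
f(y):=\la\int_0^\infty e^{-\la t}\P[\xi^y_t\geq0]\di t+2h(y)/c
\]
satisfies (\ref{f1}) and the assumptions of Lemma~\ref{L:sub}(b).

Thus $w(y,y'):=f(y')-f(y)$ is positive for $y'-y\geq K_0$. Letting $Q_1,Q_2$
act on the first and second variable, we have
\be\label{weq}
(Q_1+Q_2)w(y,y')=\la w(y,y')-\la1_{\{y<0\leq y'\}}\qquad(y<y').
\ee
As in (\ref{harn}), it follows that $w$ has comparable values at neighboring
points of the connected set $\{y'-y\geq K\}\subset\Z^2$. This gives
$g(y\pm1)\leq Cg(y)$, and (\ref{f3}) for $y'-y\leq2K$. For larger distances,
use $w(y,y')\geq g(y)\vee g(y'-K)$. The rest of (\ref{f2}) follows from
$f(y+1)-f(y)=w(y,y+K+1)-g(y+1)$, from $\la f\leq2Qf$, and by telescoping.\qed

The next two lemmas say that it is hard to move from small to large values of
$g$.

\begin{lemma}{\bf(Two lines climbing)}\label{L:two}
Let $Y,Y'$ be the ancestral lines from $y\neq y'$. For $1\leq t\leq T$ and
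$\rho>0$,
\[
\P\big[Y_s\neq Y'_s\mbox{ and }g(Y_s)\wedge g(Y'_s)\geq\rho
\mbox{ for some }s\leq t\big]\leq Ct^2\big(g(y)+g(y')\big)^2/\rho^2.
\]
\end{lemma}

\pf{Proof} Let $d:=g(y)+g(y')$. The function $v=|f-f(y)|$ satisfies
\be\label{vv}
Qv\leq\la v+C_1d\qquad\mbox{and}\qquad g\leq C(v+d)
\ee
for some constant $C_1$. Indeed, within distance $L$ of $y$ both bounds follow
from (\ref{f2}). Further away, (\ref{f3}) gives the second bound and shows
that $Qv=\pm Qf\leq\la v+\la f(y)$. The same holds with $y'$ in place of $y$.
Hence (\ref{vv}) also holds for $v:=|f-f(y)|\wedge|f-f(y')|$.

Put $V_s:=e^{-\la s}v+C_1d(t+1-s)$. Then $(\partial_s+Q)V_s\leq0$ and
$V_s\geq cg$ for $s\leq t$. Kill the pair $(Y,Y')$ when it coalesces. Its
generator then maps the function $V(i)V(j)$, $i\neq j$, to
\[
QV(i)V(j)+V(i)QV(j)-q(i,j)V(j)^2-q(j,i)V(i)^2-p(i,j)\big(V(i)-V(j)\big)^2.
\]
So $V_s(Y_s)V_s(Y'_s)1_{\{Y_s\neq Y'_s\}}$ is a nonnegative supermartingale on
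$[0,t]$. It starts below $Ct^2d^2$, and the maximal inequality applies.\qed

\begin{lemma}{\bf(One line climbing)}\label{L:one}
Let $Y$ be a $Q$-walk with any starting point. For $z\in\Z$, $\eta>0$,
$\theta\geq1$ and $t\geq0$,
\[
\P\big[Y_t=z\mbox{ and }g(Y_s)\leq\eta\mbox{ for some }
s\in[(t-\theta)\vee0,t]\big]\leq C\,\frac{\eta+\theta\la f(z)}{g(z)}.
\]
\end{lemma}

\pf{Proof} We may assume that $g(z)/\eta$ is so large that $g>\eta$ on
$[z,z+K]$. Let $D=(b,b')$ be the largest interval containing $z$ on which
$g>\eta$; its endpoints may be infinite. Let $G_\theta(i,j)$ be the expected
time that a walk from $i$ spends at $j$ before time $\theta$ and before
leaving $D$. We decompose the event according to the last jump into $D$ before
time $t$. Such jumps occur at a bounded rate. So the probability is at most
$C\sum_iG_\theta(i,z)$, where $i$ runs through the sites of $D$ within
distance $R$ of $b$ or $b'$.

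The function $\phi:=(f-f(z))\vee0$ satisfies $Q\phi\geq0$, $\phi(z)=0$ and
$\phi(z+K)=g(z)$. By (\ref{harn}), some $j\in[z,z+K)$ has
$Q\phi(j)\geq cg(z)$. Since a walk at $z$ can go straight to $j$ in unit time,
$G_\theta(i,z)\leq CG_{\theta+1}(i,j)$. The function
$\psi:=f-\phi=f\wedge f(z)$ has $Q\psi\leq0$ where $f\geq f(z)$, and
$Q\psi\leq\la f-Q\phi$ everywhere.

If $i$ is close to $b$, put $v:=\psi-\psi(b)+C\eta$. If $i$ is close to $b'$,
put $v:=\phi(b')-\phi+C\eta$. Since $g\leq\eta$ at the endpoint in question,
(\ref{f2}) and (\ref{f3}) show that, for suitable $C$, we have $v\geq0$ within
distance $R$ of $D$. In both cases
\[
v(i)\leq C\eta\qquad\mbox{and}\qquad Qv\leq C\la f(z)-cg(z)1_{\{j\}}.
\]
Dynkin's formula now gives
$g(z)G_{\theta+1}(i,j)\leq C(\eta+\theta\la f(z))$.\qed

We say that two lines are {\em in contact} if their distance lies in
$\{1,\ldots,L\}$. Let $Y,Y'$ start from $y,y'$ with $y'-y>L$, and let $\si$ be
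the time of their first contact. Up to and including time $\si$ they are
independent walks at distance more than $K$. Put $r_s:=f(Y'_s)-f(Y_s)$. By
(\ref{weq}),
\be\label{mart}
e^{-\la s}r_s+\la\int_0^se^{-\la u}1_{\{Y_u<0\leq Y'_u\}}\di u,
\quad\mbox{stopped at $\si$, is a martingale.}
\ee
In particular, $e^{-\la s}r_s$ stopped at $\si$ is a positive supermartingale.
By (\ref{f2}) and (\ref{f3}), up to time $\si$ we have
$g(Y_s)+g(Y'_s)\leq Cr_s$, and each jump multiplies $r$ by at most $C$. Define
\[
\Gamma_s:=g(Y_s)^2+g(Y'_s)^2,\qquad
A_s:=\int_0^s\Gamma_u\di u+\sum_{u\leq s}\Gamma_{u-},
\]
where the sum is over the jump times of the pair. Let $\alpha:=1/200$. The
factor $(1+\si)^\alpha$ in the next lemma is the source of all decay in this
paper.

\begin{lemma}{\bf(First contact)}\label{L:first}
One has
\begin{gather}
\P[A_{\si\wedge T}\geq\rho^2]\leq Cr_0/\rho\qquad(\rho>0),\label{QV}\\
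\E\big[(1+\si)^\alpha g(Y_\si);\ \si\leq T\big]\leq Cr_0.\label{first}
\end{gather}
\end{lemma}

\pf{Proof} Formula (\ref{QV}) is a variant of the weak type inequality for the
square function \cite{Bur66}. We may assume that $r_0<\rho$. For a large
constant $C_2$, put
\[
\zeta:=\si\wedge T\wedge\inf\{s:r_s\geq\rho\},\qquad
\zeta':=\si\wedge(T+1)\wedge\inf\{s:r_s\geq C_2\rho\}.
\]
Let $B_s$ be the sum of the squared jumps of $r$ up to time $s$. Up to time
$\zeta'$ we have $r\leq C\rho$. So by strict concavity,
$1-\exp(-e^{-\la s}r_s/\rho)+cB_s/\rho^2$ is a supermartingale up to $\zeta'$.
Hence $\E[B_{\zeta'}]\leq C\rho r_0$.

At any time $s<\zeta$, with conditional probability at least $c$, the only
moves in the next unit of time are $K$ unit steps of $Y'$ to the right and $K$
unit steps of $Y$ to the left. If $C_2$ is large enough, these occur before
$\zeta'$. They increase $B$ by at least $c\Gamma_s$. Integrating over $s$
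gives $\E[\int_0^\zeta\Gamma_s\di s]\leq C\E[B_{\zeta'}]$. As the jump rates
are bounded, $\E[A_\zeta]\leq C\rho r_0$. Together with
$\P[\zeta<\si\wedge T]\leq er_0/\rho$, this proves (\ref{QV}).

We turn to (\ref{first}). All relations that we use are homogeneous in
$(f,g)$, so we rescale both to have $r_0=1$. By (\ref{mart}),
$\E[g(Y_\si);\si\leq T]\leq C$. Summing over dyadic $\tau$, it therefore
suffices to show for large $\tau\leq T$ that
\be\label{goal}
\E\big[g(Y_\si);\ \tau<\si\leq2\tau\wedge T\big]\leq Ck^{-1}\log k,
\qquad\mbox{where }k:=\tau^{1/132}.
\ee
Values $g(Y_\si)\leq1/k$ contribute at most $1/k$. Values
$g(Y_\si)\geq\tau^3$ contribute at most $C/\tau$, by Lemma~\ref{L:two}. The
other values are covered by $C\log k$ intervals $[\ga,2\ga)$ with
$\ga\leq\tau^3$. It is enough to show that each interval has probability at
most $C/(k\ga)$.

Fix $\ga$. By (\ref{QV}) we may discard the event $A_\si\geq k^2\ga^2$. We may
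also discard the event, of probability at most $e^{-c\tau}$, that there are
more than $C\tau$ jumps by time $2\tau$. In the remaining case, some
$s\leq\si$ has $\la f(Y_s)\leq Cg(Y_s)\leq Ck\ga/\sqrt\tau$. Moreover, by
Cauchy--Schwarz, the total variation of $f(Y)$ on $[0,\si]$ is at most
$Ck\ga\sqrt\tau$. Since $\la\leq1/\tau$ and $\sqrt\tau=k^{66}$, we are left
with the event
\[
F:=\big\{\tau<\si\leq T,\ \ga\leq g(Y_\si)<2\ga,\ A_\si<k^2\ga^2,\
\la f(Y_\si)\leq C\ga k^{-65}\big\}.
\]
Let $\theta:=k^8$ and $S_0:=\inf\{s:r_s\geq\ga k^{-17}\}$. On $F$ we have
$r_\si\geq c\ga$, so $S_0\leq\si$. By (\ref{mart}),
\be\label{S0}
\E[r_{S_0};\ S_0\leq\si\wedge T]\leq e.
\ee

{\em Step 1: a quick contact.} On $F\cap\{\si\leq S_0+\theta\}$ we have
$S_0>0$, because $\theta<\tau$. Hence $r_{S_0}\leq C\ga k^{-17}$. Given such a
state at time $S_0$, Lemma~\ref{L:two} bounds the conditional probability of
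this event by $C\theta^2r_{S_0}^2/\ga^2\leq Cr_{S_0}/(k\ga)$. By (\ref{S0}),
its probability is at most $C/(k\ga)$.

{\em Step 2: otherwise one line has small slope.} Let $S:=S_0+U$, where $U$ is
independent and uniform on $[0,\theta]$. Condition on the past up to $S_0$, on
the event $S_0\leq\si\wedge T$. The probability that $S<\si\wedge T$ and
$g(Y_S)\wedge g(Y'_S)\geq\rho$ is at most the expectation of
$1\wedge\big((A_{\si\wedge T}-A_{S_0})/(\theta\rho^2)\big)$. By (\ref{QV}),
this is at most $Cr_{S_0}/(\rho\sqrt\theta)$. By Lemma~\ref{L:two}, the same
probability is also at most $C\theta^2r_{S_0}^2/\rho^2$. The minimum of these
two bounds and $1$ has integral over $\rho$ at most
$Cr_{S_0}\theta^{-1/2}\log\theta$. Since $\ga k^{-21}\leq k^{-4}r_{S_0}$, it
follows from (\ref{S0}) that
\be\label{eta}
\E[\eta;\ S<\si\wedge T]\leq Ck^{-4}\log k,\qquad\mbox{where }
\eta:=\big(g(Y_S)\wedge g(Y'_S)\big)\vee\ga k^{-21}.
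\ee

{\em Step 3: that line must arrive at the right moment.} Condition on $U$ and
the past up to $S$, on the event $S<\si\wedge T$. Let the two walks continue
independently forever, also after $\si$. Suppose that $g(Y_S)\leq\eta$. The
other case is the same, since $f$ and $g$ have comparable values at $Y_\si$
and $Y'_\si$. Let $\Theta$ be the set of times $t\geq S$ at which
\[
g(Y'_t)\geq c\ga,\qquad\la f(Y'_t)\leq C\ga k^{-65},\qquad
\int_S^tg(Y'_u)^2\di u\leq Ck^2\ga^2.
\]
This set depends only on $Y'$ and has Lebesgue measure at most $Ck^2$.

On $F$, the time before $\si$ during which $g(Y)>\eta$ is less than
$k^2\ga^2/\eta^2\leq k^{44}$. Given $F$, with probability at least $c$ neither
walk jumps during $(\si,\si+1]$. In that case, if the constants in the
definition of $\Theta$ are suitably chosen, every $t\in[\si,\si+1]$ satisfies
\[
t\in\Theta,\qquad|Y_t-Y'_t|\leq L,\qquad
g(Y_s)\leq\eta\mbox{ for some }s\in[(t-k^{44}-1)\vee S,t].
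\]
To bound the expected measure of the set of such $t$, we condition on $Y'$ and
apply Lemma~\ref{L:one} to $Y$, for each $z$ within distance $L$ of $Y'_t$. So
the conditional probability of $F$ is at most
\[
Ck^2\,\frac{\eta+k^{44}\ga k^{-65}}{\ga}\leq\frac{Ck^2\eta}{\ga}.
\]
By (\ref{eta}), $\P[F\cap\{\si>S_0+\theta\}]\leq Ck^{-2}(\log k)/\ga$.
Together with Step~1, this proves (\ref{goal}).\qed

Now let $Y,Y'$ start in contact, from $y,y'$. Put $\si_0:=0$, and let
$\si_{n+1}$ be the first time of contact in $[\si_n+1,\infty)$. Lines in
contact coalesce within unit time with probability at least $c$, so
\be\label{geo}
\P[\si_n<\infty]\leq e^{-cn}.
\ee
The number of jumps in unit time has all exponential moments, so (\ref{f2})
gives
\be\label{unit}
\E\big[g(Y_1)+|f(Y'_1)-f(Y_1)|\big]\leq Cg(y).
\ee
Iterating Lemma~\ref{L:first} loses a constant factor at each contact, which
may outweigh (\ref{geo}). We remove this loss with a doubling argument,
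borrowed from the comparison of spectral radii in Banach algebras
\cite{Bra75}.

\begin{proposition}{\bf(All contacts)}\label{P:all}
For two lines started in contact, and $s\geq0$,
\begin{gather}
\sum_{n\geq0}\E\big[(1+\si_n)^\alpha g(Y_{\si_n});\ \si_n\leq T\big]\leq Cg(y),
\label{all}\\
\frac1T\int_0^T\P\big[\mbox{they straddle at $t$ and have a contact in $[s,t]$}\big]
\di t\leq\frac{Cg(y)}{(1+s)^{\alpha}}.\label{strad}
\end{gather}
\end{proposition}

\pf{Proof} Divide the $n$-th term of (\ref{all}) by $g(y)$, and let $b_n$ be
the supremum of this ratio over all starting pairs in contact. Define $a_n$ in
the same way without the factor $(1+\si_n)^\alpha$. By (\ref{unit}) and
(\ref{first}), $b_1\leq C$. The function $(1+s)^\alpha$ is submultiplicative
and subadditive, so the strong Markov property gives
\[
b_{m+n}\leq b_mb_n\qquad\mbox{and}\qquad b_{2n}\leq2a_nb_n.
\]
For $\tau\geq1$, by (\ref{geo}) and Lemma~\ref{L:two},
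\[
\E[g(Y_{\si_n});\ \si_n\leq\tau\wedge T]
\leq\int_0^\infty\Big(e^{-cn}\wedge\frac{C\tau^2g(y)^2}{\rho^2}\Big)\di\rho
\leq C\tau e^{-cn/2}g(y).
\]
Hence $a_n\leq C\tau e^{-cn/2}+\tau^{-\alpha}b_n$. Choosing $\tau=e^{cn/4}$,
we find constants $c_3>0$ and $C_3\geq2$ such that
\[
b_{2n}\leq C_3e^{-c_3n}(b_n\vee\tfrac12)^2.
\]
The numbers $d_j:=2^{-j}\log\big(C_3(b_{2^j}\vee\frac12)\big)$ are
nonnegative, $d_0\leq C$, and $d_{j+1}\leq d_j-c_3/2$ whenever
$b_{2^{j+1}}>1/2$. So $b_n\leq1/2$ for some $n\leq C$. Submultiplicativity now
gives $\sum_nb_n\leq C$, which is (\ref{all}).

For (\ref{strad}), we first note that the expected time spent straddling
before $\si_1\wedge T$ is at most $CTg(y)$. Indeed, for $t\leq1$ the
probability of straddling is at most
$\E[f(Y_t)+f(Y'_t)]\leq Cf(y)\leq CTg(y)$. For the time after $1$, use
(\ref{mart}) and (\ref{unit}). If there is a contact in $[s,t]$, then
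$t\in[\si_n,\si_{n+1})$ for some $n$ with $\si_n\geq s-1$. So the left-hand
side of (\ref{strad}) is at most
$C\sum_n\E[g(Y_{\si_n});\ s-1\leq\si_n\leq T]$, and (\ref{all}) applies.\qed

Reflection in $-1/2$ does not change the meaning of straddling. So all of the
above also holds for mirrored functions $\bar f,\bar g$, where $\bar f$ tends
to zero at $+\infty$. In particular, in (\ref{strad}) we may replace $g$ by
$\hat g:=g\wedge\bar g$. By (\ref{f1}) and (\ref{f2}),
\be\label{sum}
\sum_y\hat g(y)\leq\sum_{y\leq0}g(y)+\sum_{y>0}\bar g(y)\leq C.
\ee

\begin{lemma}{\bf(Ancestors are rarely close)}\label{L:sparse}
For $s\geq1$ and $z\in\Z$, the probability that $\Xi_s$ has two points within
distance $2L$ of $z$ is at most $Cs^{-1/8}$.
\end{lemma}

\pf{Proof} We may take $z=0$ and $s=2S$ with $S$ large. Put $D:=[-2L,2L]$ and
$T:=3S$. Let $\nu$ be the number of coalescences in $D$ during $[S,3S]$. Two
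lines in $D$ coalesce there within unit time with probability at least $c$.
Since $\Xi_u$ is stochastically decreasing,
$cS\,\P[|\Xi_{2S}\cap D|\geq2]\leq\E[\nu]$.

Now $\nu$ is at most the number of points of $\Xi_S$ whose lines visit $D$
during $[S,3S]$. For each such point, consider the smallest $y$ whose line
occupies it at time $S$. This shows that $\E[\nu]\leq\sum_y\P[F_y]$, where
\[
F_y:=\big\{\xi^{y-1}_S\neq\xi^y_S,\mbox{ and $\xi^y$ visits $D$ during
$[S,3S]$}\big\}.
\]
We must bound this sum by $CS^{7/8}$. By the speed bound, the terms with
$|y|>CS$ contribute at most $C$. By symmetry it suffices to consider
$-CS\leq y\leq0$. Let $Y:=\xi^y$, $Y':=\xi^{y-1}$ and $\de:=S^{-1/8}$.

The process $e^{-\la u}f(Y_u)$ is a supermartingale, and $f\geq c$ on $D$. So
the part of $F_y$ on which $f(Y_u)\leq\de$ for some $u\leq S$ has probability
at most $C\de$. On the rest of $F_y$, we have $g(Y_u)\geq c\de/S$ for all
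$u\leq S$, by (\ref{f2}). Except with probability $Ce^{-c\sqrt S}$, we also
have $\si_n>S$ for $n=\lfloor\sqrt S/2\rfloor$. Then one of the intervals
$[\si_m+1,\si_{m+1}\wedge S)$ has length at least $\sqrt S$. On this interval
the lines are distinct and not in contact, and
$\int\Gamma_u\di u\geq c\de^2S^{-3/2}$. By (\ref{QV}), (\ref{unit}) and
(\ref{all}), this has probability at most
\[
C\de^{-1}S^{3/4}\sum_m\E[g(Y_{\si_m});\ \si_m\leq T]\leq CS^{7/8}g(y).
\]
Thus $\P[F_y]\leq CS^{-1/8}+CS^{7/8}g(y)$. Now sum over $y$ and use
(\ref{sum}).\qed

\pf{Proof of Proposition~\ref{P:inv}} By duality, $\E[I(X_t)]$ is the expected
number of $y$ for which $\xi^y$ and $\xi^{y+1}$ straddle at time $t$. So
(\ref{strad}) with $s=0$ and (\ref{sum}) give $\av{I}_T\leq C$.

Similarly, $\E[J_s(X_t)]$ is the expected number of such pairs that straddle
at time $s+t$, in the order opposite to their order at time $s$. Lines cannot
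change order without a contact. So (\ref{strad}), with $2T$ in place of $T$,
gives $\av{J_s}_T\leq Cs^{-\alpha}$.

For the last bound, let $\Lambda$ be a copy of $\Xi_s$ that is independent of
$\xi$. Then $\E[m_s(X_t)]$ is the probability that
$\xi^y_t\geq0>\xi^{y'}_t$ for some {\em consecutive} points $y<y'$ of
$\Lambda$. The lines from such points have a first contact at a time
$\si\leq t$. We distinguish two cases, according to whether $\si$ is smaller
than $\theta:=s^{1/16}$.

First let $\si\geq\theta$. Given $\Lambda$, apply (\ref{strad}) from time
$\si$ on, and then (\ref{first}). The pair $y<y'$ contributes at most
$C\theta^{-\alpha}|f(y')-f(y)|$ to the time average. The same holds with
$\bar f$. Let $z_0\in\Lambda$ be the point that corresponds to
$\xi^0_s\in\Xi_s$. We use $f$ for the pairs to the left of $z_0$ and $\bar f$
for the others. By (\ref{f2}), and since $s\leq T$, the total contribution is
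at most
\[
C\theta^{-\alpha}\,\E[f(z_0)+\bar f(z_0)]
\leq C\theta^{-\alpha}e^{\la s}\big(f(0)+\bar f(0)\big)\leq C\theta^{-\alpha}.
\]

Now let $\si<\theta$. Consider all triples $(u,z,z')$ with $u<\theta$ such
that two lines started in $\Lambda$ are in contact at time $u$ at the sites
$z,z'$, and either $u=0$ or one of these lines jumps at time $u$. Every first
contact before time $\theta$ is such a triple. Just before the jump, both
lines are within distance $2L$ of $z$. The set of positions at time $u$ of the
lines started in $\Lambda$ has the law of $\Xi_{s+u}$. So by
Lemma~\ref{L:sparse}, the expected number of triples with given $z$ is at most
$C\theta s^{-1/8}$. By (\ref{strad}), each of them contributes at most
$C\hat g(z)$ to the time average.

Using (\ref{sum}), we conclude that
$\av{m_s}_T\leq C(\theta^{-\alpha}+\theta s^{-1/8})\leq Cs^{-\beta}$.\qed

\section{Proof of Lemma~\ref{L:tail}, Corollary~\ref{C:pos} and
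Proposition~\ref{P:ex}}

\pf{Proof of Lemma~\ref{L:tail}} We may assume that $n$ is a large integer.
First let $s:=n/C_0$. By the speed bound, $\P[W(X_t)>n]\leq Ce^{-cn}$ for
$t\leq s$, which settles the case $T\leq s$. By (\ref{agree}) and the speed
bound,
\[
\P^x[W(X_s)>n]\leq m_s(x)+CI(x)e^{-cn}.
\]
For $T>s$, we apply this with $x=X_t$ and use Proposition~\ref{P:inv}. This
proves the first claim.

For the second claim, let $s:=n^{\beta/2}$. Again the speed bound takes care
of times $t\leq s$, so we assume that $T>s$. Define $\theta_0:=0$ and
\[
\theta_{m+1}:=\inf\{t\geq\theta_m+1:W(X_t)\leq n\}.
\]
We will show that if $W(x)\leq n$, and $\theta:=\theta_1\wedge u$ for some
$u<\infty$, then
\be\label{cycle}
\E^x\Big[\int_0^\theta\big(I(X_{t+s})-7n\big)^+\di t\Big]\leq Ce^{-cn}
+\E^x\Big[\int_0^\theta\big(Cs1_{\{W(X_t)>n\}}+2J_s(X_t)\big)\di t\Big].
\ee
At most $T+1$ of the times $\theta_m$ lie in $[0,T)$. Summing (\ref{cycle})
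over the intervals $[\theta_m,\theta_{m+1}\wedge T)$, and using the first
claim and Proposition~\ref{P:inv}, we get
\[
\frac1T\int_0^T\E\big[(I(X_{t+s})-7n)^+\big]\di t
\leq C\big(e^{-cn}+sn^{-\beta}+s^{-\beta}\big)\leq Cn^{-\kappa}.
\]
Markov's inequality then gives $\av{1_{\{I>8n\}}}_T\leq Cn^{-1-\kappa}$, as
required.

To prove (\ref{cycle}), translate so that $x=0$ on $(-\infty,0)$ and $x=1$ on
$[n,\infty)$. Let $I'$ count the boundaries $(y,y+1)$ with $|y|>3n$, so that
$(I-7n)^+\leq I'$. Put $\pi(k):=\E^{H_k}[I'(X_s)]$. By the speed bound,
$\pi(k)\leq Cs$ for all $k$, and $\pi(k)\leq Ce^{-cn}$ for $|k|\leq2n$. For any
configuration $x'$ and $i\leq j$,
\[
1_{\{x'(i)\neq x'(j)\}}=\sum_k\big(x'(k)-x'(k-1)\big)1_{\{H_k(i)\neq H_k(j)\}}
+2\cdot1_{\{x'(i)>x'(j)\}}.
\]
We apply this with $x'=X_t$ and with $i,j$ the ancestors at time $t$ of two
neighboring sites at time $t+s$. With
$\phi(k):=\E^x[\int_0^\theta X_t(k)\di t]$, the left-hand side of
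(\ref{cycle}) is then at most
\be\label{lin}
\sum_k\pi(k)\big(\phi(k)-\phi(k-1)\big)
+2\,\E^x\Big[\int_0^\theta J_s(X_t)\di t\Big].
\ee

Let $d:=\E^x[\int_0^\theta1_{\{W(X_t)>n\}}\di t]$, so that
$\E^x[(\theta-1)^+]\leq d$. The terms with $|k|\leq2n$ in (\ref{lin}) add up
to at most $Ce^{-cn}(1+d)$. For the others, Dynkin's formula gives
\[
Q\phi(k)=\E^x[X_\theta(k)]-x(k)\geq0\qquad(k<0).
\]
Since $\phi$ tends to zero at $-\infty$, Lemma~\ref{L:sub}(a) and telescoping
yield
\[
\sum_{k<-2n}|\phi(k)-\phi(k-1)|\leq C\max_{k\leq3R-2n}\phi(k)
\leq C(e^{-cn}+d).
\]
In the last step we used the speed bound for times $t\leq1$. The mirrored
argument, applied to $\E^x[\theta]-\phi$, gives the same bound for $k>2n$. So
the first term in (\ref{lin}) is at most $Ce^{-cn}+Csd$, which proves
(\ref{cycle}).\qed

\pf{Proof of Corollary~\ref{C:pos}} By duality and stationarity,
$\P[X_t(y)=1]=\P[\xi^y_t\geq0]=\P[-Y_t\leq y]$. If $X_t(y)=1$, then
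$l_t\leq y$. If $l_t\leq y$ and $W(X_t)\leq n$, then $X_t(y+n)=1$. Now use
(\ref{main1}), which holds in a.e.\ environment with the same constants.\qed

\pf{Proof of Proposition~\ref{P:ex}} (a) Let $n_k:=4^k$ for $k\geq1$, and let
$\eps:=e^{-50b}\wedge\frac1{10}$. The sites within distance $n_k/4$ of $n_k$
form a {\em well} with center $n_k$, and likewise for $-n_k$. Put
$q(i,i\pm1):=1$ if $i$ lies in a well and the step leads towards its center,
and $q(i,i\pm1):=\eps$ otherwise. The only other nonzero rates are
$q(n_k,-n_k):=e^{-2bn_k}$ for even $k$.

Let $k$ be even and $t_k:=e^{3bn_k}$. By the gambler's ruin formula, a walk
started at $\pm n_j$ reaches the edge of its well by time $t_k$ with
probability at most $2t_k\eps^{n_j/4}$. For $j\in\{k-1,k\}$, this tends to zero
as $k\to\infty$. For a walk from $n_k$, the expected time until it reaches the
edge of its well or makes the long jump is at most $2e^{2bn_k}=o(t_k)$. So
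with probability tending to one, $X_{t_k}(n_{k-1})=1$ and $X_{t_k}(n_k)=0$.

(b) Let $\eps:=1/40$ and $z_u:=\lfloor\eps u\rfloor$. At time $u$, put
$q(i,j):=1$ if $j=i\pm1$ is closer than $i$ to $\{-z_u,z_u\}$, and
$q(i,j):=\eps$ for all other pairs with $1\leq|i-j|\leq2$. Follow the ancestor
of $(z_t,t)$ backwards. Let $D_u$ be its distance to $z_u$ at time $u$, and
kill it once $D_u\geq z_u/2$.

Between the jumps of $z_u$, the process $2^{D}$ has drift at most $1-2^D/4$.
These jumps are $40$ time units apart, and each at most doubles $2^D$. So
$\E[2^{D_u};\mbox{ not yet killed}]$ is bounded uniformly in $u\leq t$. The
probability of being killed during $[u,u+1]$ is therefore at most
$C2^{-z_u/2}$. The same holds for the ancestor of $(-z_t,t)$.

So there is a $u_0$ such that for all $t\geq u_0$, with probability at least
$1/2$, the two ancestors at time $u_0$ are distinct points of
$[-2z_{u_0},2z_{u_0}]$. Using jumps of size two, they can then pass each other
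and end on the opposite sides of the origin at time $0$. The probability of
this is bounded below independently of $t$. In that case $X_t(-z_t)=1$ and
$X_t(z_t)=0$, so $W(X_t)\geq\eps t$.\qed

\end{document}
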